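\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\ri{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Determinantal identities and inequalities for pencils of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant of a Hermitian pencil is shown to be an average of determinants of
commuting pencils with the same spectra. That is, if $A,\,B$ are Hermitian matrices with
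eigenvalues $a_i,\,b_i$, then there is a probability distribution $(p_\sigma)$ on the
symmetric group such that, for all complex $z,s,t$,
\begin{equation*}
\det(zI+sA+tB)=\sum_{\sigma}p_\sigma\prod_{i=1}^n(z+sa_i+tb_{\sigma(i)}).
\end{equation*}
This identity contains Minkowski's determinantal inequality, Fiedler's bounds, Schur's
theorem on diagonals and two convex hull theorems of Drury. It applies to the
characteristic polynomial of an arbitrary matrix, to hyperbolic polynomials and to
block-matrices. The same weights can be chosen to bound $\Tr f(sA+tB)$ for all
$4$-convex functions $f$, which covers the Schatten anti-norms, and no larger class of
continuous functions has this property. We also answer two questions of Bourin and Hiai
on congruences.
\end{abstract}

\maketitle

\section{Introduction}

When two Hermitian matrices commute, the determinant of their sum is a product of sums of
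eigenvalues, and any statement about it is a statement about numbers. For non-commuting
matrices one usually returns to numbers through majorization. This works well for
Minkowski's inequality and for its extensions to anti-norms by Bourin and Hiai \cite{BH}.
But majorization treats one sum at a time, and it needs real coefficients and convexity.
The purpose of this paper is to show that, for determinants, the return to numbers can be
made without any loss. A single random pairing of the eigenvalues of $A$ with those of $B$
reproduces $\det(zI+sA+tB)$ for all values of the three variables. Hence every linear or
convex inequality between such determinants which holds for the commuting pairs with given
spectra holds for all pairs with these spectra.

Section 2 reviews what is known about the determinant of a sum. In Section 3 we construct
curves in a unitary orbit along which the determinant of the whole pencil has no
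acceleration, and we deduce a maximum principle. The main theorem and its consequences are
in Section 4. Section 5 determines the trace functionals that can be bounded with the same
random pairing. Section 6, which can be read separately, settles two questions left open
in \cite{BH}.

We write $\bM_n$ for the $n\times n$ complex matrices, $\bH_n$ for the Hermitian ones and
$\bM_n^+$ for the positive semi-definite ones, and we assume $n\ge2$. The eigenvalues of
$A,\,B\in\bH_n$, with multiplicities, are $a_1,\dots,a_n$ and $b_1,\dots,b_n$. For
$\sigma$ in the symmetric group $S_n$ we set
$$
P_{A,B}(z,s,t):=\det(zI+sA+tB),\qquad
P_\sigma(z,s,t):=\prod_{i=1}^n(z+sa_i+tb_{\sigma(i)}).
$$
By {\it weights} we mean non-negative numbers $(p_\sigma)_{\sigma\in S_n}$ of sum $1$.

\section{Determinants and unitary orbits}

This section collects the earlier results to be compared with Theorem \ref{T-4.1}. None
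of them is used in its proof. The oldest one is {\it Minkowski's inequality},
\begin{equation}\label{F-2.1}
{\det}^{1/n}(A+B)\ge{\det}^{1/n}A+{\det}^{1/n}B,\qquad A,\,B\in\bM_n^+.
\end{equation}
In the language of \cite{BH}, $\det^{1/n}$ is a {\it symmetric anti-norm}: a non-negative,
homogeneous, superadditive and unitarily invariant functional on $\bM_n^+$. Other examples
are the Schatten anti-norms $\|A\|_q=(\Tr A^q)^{1/q}$ with $0<q<1$ or $q<0$. Inequality
\eqref{F-2.1} follows from its diagonal case and a theorem of Fiedler \cite{F}:

\begin{theorem}\label{T-2.1}
For $A,\,B\in\bH_n$,
$$
\min_\sigma\prod_{i=1}^n(a_i+b_{\sigma(i)})\le\det(A+B)\le
\max_\sigma\prod_{i=1}^n(a_i+b_{\sigma(i)}).
$$
\end{theorem}

Marcus \cite{Mar} and de Oliveira \cite{O} conjectured that, for normal $A$ and $B$,
$\det(A+B)$ lies in the convex hull of the same $n!$ products. This is still open, and we
do not settle it. The case of complex multiples of Hermitian matrices is due to Drury
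\cite{D3}. In our notation it reads:

\begin{theorem}\label{T-2.2}
Let $A,\,B\in\bH_n$ and fix $(z,s,t)\in\bC^3$. Then the number $P_{A,B}(z,s,t)$ is in the
convex hull of the numbers $P_\sigma(z,s,t)$.
\end{theorem}

Recently Huang \cite{Hu} proved the conjecture whenever one of the two spectra lies on a
line or a circle. These results concern one determinant at a time, so the weights depend on
the point $(z,s,t)$.

The corresponding problem for the other coefficients of the characteristic polynomial was
studied by Merikoski and Virtanen \cite{MV2}. For a Hermitian sum, Drury \cite{D2} found
weights that are common to all these coefficients:

\begin{theorem}\label{T-2.3}
For $A,\,B\in\bH_n$, the polynomial $P_{A,B}(z,1,1)$ in the variable $z$ is in the convex
hull of the polynomials $P_\sigma(z,1,1)$.
\end{theorem}

There is a tempting way to look for weights common to all $(z,s,t)$. If $U$ is the unitary
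matrix relating eigenbases of $A$ and $B$, the Cauchy--Binet formula gives
\begin{equation}\label{F-2.2}
\det(A+B)=\sum_{|J|=|K|}|\det U[J,K]|^2\prod_{i\notin J}a_i\prod_{k\in K}b_k.
\end{equation}
Merikoski and Virtanen \cite{MV1} asked whether $|\det U[J,K]|^2$ is always the probability
that $\sigma(J)=K$ for some random permutation $\sigma$. Drury \cite{D1} gave a
counterexample with $n=4$. Comparing coefficients in \eqref{F-2.2}, we see that the weights
in the identity of the abstract cannot depend on the eigenvectors alone. Our construction
will use the eigenvalues too.

\section{Flat curves in a unitary orbit}

Throughout this section $A,\,B\in\bH_n$ have simple spectra, and $\cO$ is the set of all
$UAU^*$ with $U$ unitary. Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $B$, with
$Bv_j=b_jv_j$. The elements of $\cO$ commuting with $B$ are the $n!$ matrices
$$
A_\sigma:=\sum_{i=1}^na_i\,v_{\sigma(i)}v_{\sigma(i)}^*,
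$$
and $P_{A_\sigma,B}=P_\sigma$.

Let $X\in\cO$ and let $e$ be a unit eigenvector of $X$. Put $\alpha=e^*Xe$ and
$\beta=e^*Be$. With respect to $\bC^n=\bC e\oplus e^\perp$ we have
\begin{equation}\label{F-3.1}
X-\alpha I=\begin{bmatrix}0&0\\0&X_1\end{bmatrix},\qquad
B-\beta I=\begin{bmatrix}0&w^*\\w&B_1\end{bmatrix}.
\end{equation}
The block $X_1$ is invertible, because $\alpha$ is a simple eigenvalue. The vector $w$
vanishes exactly when $e$ is also an eigenvector of $B$.

\begin{definition}\label{D-3.1}
Set $u:=X_1^{-1}w$ and, for real $\tau$,
$$
x(\tau):=\tau u+\frac{\tau^2}{2}X_1^{-1}B_1u,\qquad
K(\tau):=\begin{bmatrix}0&x(\tau)^*\\-x(\tau)&0\end{bmatrix}.
$$
The curve $X(\tau):=\exp(K(\tau))\,X\exp(-K(\tau))$ is the {\it flat curve} attached to
$(X,e)$. It lies in $\cO$, as $K(\tau)$ is skew-Hermitian.
\end{definition}

The name comes from the absence of a term in $\tau^2$ in the next formula, on which the
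main theorem rests. Here $\adj$ is the adjugate matrix and $O(\tau^3)$ refers to each
coefficient of the polynomial.

\begin{prop}\label{P-3.2}
Let $N:=(z+s\alpha+t\beta)I+sX_1+tB_1$. Along the flat curve,
\begin{equation}\label{F-3.2}
P_{X(\tau),B}(z,s,t)=P_{X,B}(z,s,t)-2\tau\,st\,w^*(\adj N)w+O(\tau^3).
\end{equation}
In particular,
\begin{equation}\label{F-3.3}
\Tr X(\tau)B=\Tr XB+2\tau\|w\|^2+O(\tau^3).
\end{equation}
\end{prop}

\begin{proof}
Subtracting $\alpha I$ from $X$ and $\beta I$ from $B$ leaves $K(\tau)$ unchanged and
amounts to a change of the variable $z$. So let $\alpha=\beta=0$. Each Taylor coefficient
in $\tau$ of the left side of \eqref{F-3.2} is a polynomial in $(z,s,t)$. We may therefore
assume that $z,s,t$ are real and that $N$ is invertible. Then $G:=N^{-1}$ is Hermitian.
Define the real numbers
$$
\gamma:=u^*w,\qquad g:=w^*Gw,\qquad h:=\re u^*Gw,\qquad k:=\re u^*B_1Gw.
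$$
Since $u^*X_1=w^*$, the real part of the equality $u^*w=u^*(zI+sX_1+tB_1)Gw$ is
\begin{equation}\label{F-3.4}
\gamma=zh+sg+tk.
\end{equation}

Write $\equiv$ for equality up to $O(\tau^3)$ and let $C:=(uw^*+wu^*)/2$. With $K=K(\tau)$
and $x=x(\tau)$,
$$
[K,X]=\begin{bmatrix}0&x^*X_1\\X_1x&0\end{bmatrix},\qquad
\frac12[K,[K,X]]\equiv\tau^2\begin{bmatrix}\gamma&0\\0&-C\end{bmatrix}.
$$
As $X(\tau)\equiv X+[K,X]+\frac12[K,[K,X]]$, we get
$$
zI+sX(\tau)+tB\equiv\begin{bmatrix}z+s\tau^2\gamma&y^*\\y&N-s\tau^2C\end{bmatrix},
\qquad y:=(t+s\tau)w+\frac{s\tau^2}{2}B_1u.
$$
Now $\Tr GC=h$, $w^*GCGw=gh$ and $(N-s\tau^2C)^{-1}\equiv G+s\tau^2GCG$. Hence
\begin{align*}
\det(N-s\tau^2C)&\equiv(1-s\tau^2h)\det N,\\
y^*(N-s\tau^2C)^{-1}y&\equiv(t+s\tau)^2g+st\tau^2k+st^2\tau^2gh.
\end{align*}
The Schur complement formula gives
\begin{align*}
\frac{P_{X(\tau),B}(z,s,t)}{\det N}
&\equiv(1-s\tau^2h)\bigl(z+s\tau^2\gamma-(t+s\tau)^2g-st\tau^2k-st^2\tau^2gh\bigr)\\
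&\equiv z-t^2g-2\tau\,st\,g+s\tau^2(\gamma-zh-sg-tk).
\end{align*}
The last term is zero by \eqref{F-3.4}, and $g\det N=w^*(\adj N)w$. This proves
\eqref{F-3.2}.

The coefficient of $stz^{n-2}$ in $P_{X,B}$ is $\Tr X\Tr B-\Tr XB$, and in
$st\,w^*(\adj N)w$ it is $\|w\|^2$. Since $\Tr X(\tau)$ is constant, \eqref{F-3.3} follows.
\end{proof}

The use of curves with zero curvature to exclude extreme points is an idea of Drury
\cite{D3}, who applied it to the range of one determinant in the complex plane. The
rotations of Huang \cite{Hu} play a similar role at the stationary points of one real
functional. The point of Proposition \ref{P-3.2} is that the curve exists at every $X$ and
does not depend on $(z,s,t)$. Its direction is suggested by the isospectral flows of
Manakov \cite{Man}: with $\ri u$ in place of $u$, the initial velocity would be
$\ri[B,ee^*]$, which does not change $P_{X,B}$ to first order.

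\begin{definition}\label{D-3.3}
A smooth functional $F:\cO\to\bR$ is called {\it subharmonic} if
$$
\frac{d^2}{d\tau^2}F(X(\tau))\Big|_{\tau=0}\ge0
$$
for the flat curve attached to every pair $(X,e)$.
\end{definition}

These functionals form a convex cone. We need two examples now; more will appear in
Section 5.

\begin{example}\label{E-3.4}
Let $\ell$ be a real linear form on the space of real polynomials in $z,s,t$. By
\eqref{F-3.2}, both $X\mapsto\ell(P_{X,B})$ and its negative are subharmonic.
\end{example}

\begin{example}\label{E-3.5}
The functional $X\mapsto(\Tr XB)^2$ is subharmonic. By \eqref{F-3.3}, its second derivative
along a flat curve at $\tau=0$ is $8\|w\|^4$.
\end{example}

\begin{prop}\label{P-3.6}
There exist weights $(p_\sigma)$ such that, for all subharmonic $F$,
\begin{equation}\label{F-3.5}
F(A)\le\sum_\sigma p_\sigma F(A_\sigma).
\end{equation}
\end{prop}

\begin{proof}
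We first show that every subharmonic $F$ satisfies
\begin{equation}\label{F-3.6}
F(A)\le\max_\sigma F(A_\sigma).
\end{equation}
For $\varepsilon>0$, let $X$ be a point of the compact set $\cO$ at which
$F_\varepsilon(X):=F(X)+\varepsilon(\Tr XB)^2$ is largest. For any unit eigenvector $e$ of
$X$, Example \ref{E-3.5} gives
$$
0\ge\frac{d^2}{d\tau^2}F_\varepsilon(X(\tau))\Big|_{\tau=0}\ge8\varepsilon\|w\|^4,
$$
so that $w=0$. Thus every eigenvector of $X$ is an eigenvector of $B$, and $X$ is one of
the $A_\sigma$. Therefore $F_\varepsilon(A)\le\max_\sigma F_\varepsilon(A_\sigma)$, and we
obtain \eqref{F-3.6} as $\varepsilon\to0$.

When $F$ runs over the subharmonic functionals, the vectors
$(F(A_\sigma)-F(A))_{\sigma\in S_n}$ form a convex cone in $\bR^{S_n}$. By \eqref{F-3.6},
it does not meet the open cone of vectors with all entries negative. By the separation
theorem, some non-zero linear form is non-negative on the first cone and non-positive on
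the second. Its coefficients $p_\sigma$ are then non-negative. Once they are normalized to
have sum $1$, we have \eqref{F-3.5}.
\end{proof}

\section{Pencils and block-matrices}

Theorem \ref{T-2.2} provides weights for one point of $\bC^3$, and Theorem \ref{T-2.3} for
one line. Our main result provides weights for the whole space. To our knowledge it is new.
Multiple eigenvalues are allowed again from now on.

\begin{theorem}\label{T-4.1}
Let $A,\,B\in\bH_n$. Then there exist weights $(p_\sigma)$ such that, for all
$z,s,t\in\bC$,
\begin{equation}\label{F-4.1}
\det(zI+sA+tB)=\sum_{\sigma\in S_n}p_\sigma\prod_{i=1}^n(z+sa_i+tb_{\sigma(i)}).
\end{equation}
They can be chosen so that at most $\binom n2+1$ of them are non-zero.
\end{theorem}

Up to multinomial factors, the coefficients of $P_{A,B}$ are the mixed discriminants formed
with copies of $I$, $A$ and $B$. So all of these are averaged by the same weights. For
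$n=2$ only the coefficient of $st$ varies along the orbit, and one may take
\begin{equation}\label{F-4.2}
p_{\mathrm{id}}=|e_1^*v_1|^2,\qquad p_{(12)}=1-|e_1^*v_1|^2,
\end{equation}
where $e_1,\,v_1$ are unit eigenvectors for $a_1,\,b_1$.

The theorem has no analogue for three matrices. Indeed, the reflections of $\bR^2$ in three
lines at mutual angles $\pi/3$ have eigenvalues $\pm1$ and sum zero. On the other hand, a
sum of three commuting matrices with these eigenvalues has determinant $-1$ or $-9$.

\begin{proof}[Proof of Theorem \ref{T-4.1}]
Suppose first that both spectra are simple, and take the weights of Proposition
\ref{P-3.6}. By Example \ref{E-3.4}, $\ell(P_{A,B})=\sum_\sigma p_\sigma\ell(P_\sigma)$ for
every linear form $\ell$. This is \eqref{F-4.1}. In general, perturb the eigenvalues of $A$
and $B$ to make them simple, keeping the eigenvectors. Along some sequence of perturbations
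tending to zero the weights converge, and \eqref{F-4.1} passes to the limit.

Each difference $P_\sigma-P_{\mathrm{id}}$ vanishes for $s=0$ and for $t=0$. It is thus
$st$ times a homogeneous polynomial of degree $n-2$ in three variables. So the $P_\sigma$
lie in a real affine space of dimension $\binom n2$, and Carath\'eodory's theorem gives the
last assertion.
\end{proof}

The following is the reduction to commuting matrices announced in the introduction. A real
function on a convex set is said to be quasi-convex if its sublevel sets are convex.

\begin{cor}\label{C-4.2}
Let $A,\,B\in\bH_n$. The convex hull of the polynomials $P_{UAU^*,B}$, $U$ unitary, is the
polytope $\Pi$ spanned by the $P_\sigma$. For every quasi-convex function $\Phi$ on $\Pi$,
$$
\max_U\Phi(P_{UAU^*,B})=\max_\sigma\Phi(P_\sigma).
$$
If both spectra are simple, then $\Pi$ has exactly $n!$ vertices.
\end{cor}

\begin{proof}
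Each $P_\sigma$ is of the form $P_{UAU^*,B}$, so the first two assertions follow from
\eqref{F-4.1}. For the third, note that
$$
\frac{\partial P_\sigma}{\partial t}(-a_i,1,0)=b_{\sigma(i)}\prod_{j\ne i}(a_j-a_i).
$$
Hence one linear map sends each $P_\sigma$ to $(b_{\sigma(1)},\dots,b_{\sigma(n)})$. These
$n!$ vectors are distinct and lie on a sphere, so none is a convex combination of the
others.
\end{proof}

For instance, $\Phi$ may be the real part or the modulus of any complex linear combination
of determinants $\det(z_jI+s_jA+t_jB)$. For positive matrices and for single coefficients,
the extremal permutations are explicit. We then recover Fiedler's bounds, and so
\eqref{F-2.1}, in a coefficientwise form:

\begin{cor}\label{C-4.3}
Let $A,\,B\in\bM_n^+$, with $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$. Then each
coefficient of $\det(zI+sA+tB)$ is bounded below and above, respectively, by the
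corresponding coefficients of
$$
\prod_{i=1}^n(z+sa_i+tb_i)\qquad\text{and}\qquad\prod_{i=1}^n(z+sa_i+tb_{n+1-i}).
$$
\end{cor}

\begin{proof}
Let $L_{ik}:=z+sa_i+tb_k$. For $i<j$ and $k<l$,
$$
L_{il}L_{jk}-L_{ik}L_{jl}=st(a_i-a_j)(b_k-b_l).
$$
So exchanging two values of $\sigma$ that are in increasing order decreases no coefficient
of $P_\sigma$. The bounds therefore hold for every $P_\sigma$, and we average them by
\eqref{F-4.1}.
\end{proof}

Since $s$ and $t$ may be complex, the theorem applies to matrices with no symmetry at all.

\begin{cor}\label{C-4.4}
Let $T\in\bM_n$ and write $T=A+\ri B$ with $A,\,B\in\bH_n$. Let $T_\sigma$ be the diagonal
matrix with entries $a_j+\ri b_{\sigma(j)}$. Then, for some weights and all
$z,s,t\in\bC$,
$$
\det(zI+sT+tT^*)=\sum_\sigma p_\sigma\det(zI+sT_\sigma+tT_\sigma^*).
$$
\end{cor}

This is \eqref{F-4.1} at the point $(z,s+t,\ri(s-t))$. In particular: {\it The
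characteristic polynomial of any matrix is a convex combination of characteristic
polynomials of normal matrices whose real and imaginary parts have the same eigenvalues as
its own.}

Matrices can also be removed from the statement. A real homogeneous polynomial $h$ of
degree $n$ on $\bR^d$, with $h(e)=1$, is {\it hyperbolic} in the direction $e$ if
$h(ze+x)=\prod_{i=1}^n(z+\lambda_i(x))$ with real $\lambda_i(x)$ for all $x\in\bR^d$.

\begin{cor}\label{C-4.5}
Let $h$ be as above and let $x,\,y\in\bR^d$. Then, for some weights and all $z,s,t\in\bC$,
$$
h(ze+sx+ty)=\sum_\sigma p_\sigma
\prod_{i=1}^n\bigl(z+s\lambda_i(x)+t\lambda_{\sigma(i)}(y)\bigr).
$$
\end{cor}

\begin{proof}
By the theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}, a
polynomial of degree $n$ in $(z,s,t)$ which is hyperbolic in the direction $(1,0,0)$, and
equal to $1$ there, is $P_{A,B}$ for some real symmetric $n\times n$ matrices $A,\,B$.
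Apply this to $h(ze+sx+ty)$. Setting $t=0$, and then $s=0$, shows that the eigenvalues of
$A$ and $B$ are the $\lambda_i(x)$ and the $\lambda_i(y)$. Now use \eqref{F-4.1}.
\end{proof}

We next consider block-matrices. A family of non-empty subsets of $\{1,\dots,n\}$ is
{\it laminar} if any two of its members are disjoint or nested. Partitions and chains are
examples. Let $H_S$ be the principal submatrix of $H$ with indices in $S$.

\begin{cor}\label{C-4.6}
Let $H\in\bH_n$ have eigenvalues $\lambda_1,\dots,\lambda_n$, and let $\mathcal L$ be a
laminar family. Then there exist weights such that, for all $S\in\mathcal L$ and all
$z\in\bC$,
\begin{equation}\label{F-4.3}
\det(zI+H_S)=\sum_\sigma p_\sigma\prod_{i\in S}(z+\lambda_{\sigma(i)}).
\end{equation}
\end{cor}

\begin{proof}
List the members of $\mathcal L$ as $S_1,\dots,S_m$, in order of non-increasing size. For
$\varepsilon>0$ let $A$ be the diagonal matrix with entries
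$a_i=\sum_{l:\,i\in S_l}\varepsilon^l$. Let $p_\sigma(\varepsilon)$ be weights given by
Theorem \ref{T-4.1} for the pair $(A,H)$. Choose a sequence $\varepsilon\to0$ along which
they converge to some weights $p_\sigma$.

Fix $k$. For $l\le k$, the set $S_l$ either contains $S_k$ or is disjoint from it. Put
$$
c:=\sum_{l\le k,\ S_l\supseteq S_k}\varepsilon^l,\qquad
s:=\varepsilon^{-k-1/2},\qquad d_i:=s(a_i-c).
$$
If $i\in S_k$, then $a_i-c=O(\varepsilon^{k+1})$, so $d_i\to0$. If $i\notin S_k$, then
$a_i-c$ is a polynomial in $\varepsilon$ in which $\varepsilon^k$ has coefficient $-1$, so
$|d_i|\to\infty$. At the point $(z-sc,s,1)$, identity \eqref{F-4.1} reads
$$
\det\bigl(zI+\diag(d_1,\dots,d_n)+H\bigr)
=\sum_\sigma p_\sigma(\varepsilon)\prod_{i=1}^n(z+d_i+\lambda_{\sigma(i)}).
$$
For each $i\notin S_k$, divide the $i$th row on the left and the $i$th factor on the right
by $d_i$. In the limit we obtain \eqref{F-4.3} for $S=S_k$.
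\end{proof}

For the family of singletons this is Schur's theorem: the diagonal of $H$ is a convex
combination of the permutations of its eigenvalues. For larger blocks we get sharp
estimates such as the next one, in which equality holds for
$H=\diag(\lambda_1,\dots,\lambda_n)$. It bounds a sum of determinants, where Fischer's
inequality bounds their product.

\begin{cor}\label{C-4.7}
Let $H=[H_{kl}]_{k,l=1}^r\in\bM_{rm}^+$ be partitioned into blocks of size $m\times m$, and
let $\lambda_1\ge\dots\ge\lambda_{rm}$ be its eigenvalues. Then
$$
\sum_{k=1}^r\det H_{kk}\le\sum_{k=1}^r\lambda_{(k-1)m+1}\cdots\lambda_{km}.
$$
\end{cor}

\begin{proof}
By continuity we may assume that the $\lambda_i$ are positive and distinct. To each
partition of the eigenvalues into $r$ groups of size $m$, associate the sum of the $r$
products. By \eqref{F-4.3} with $z=0$, the left side is an average of such sums. Take a
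partition with the largest sum, and two of its groups, with products $x\ge y$.
Redistributing their $2m$ members does not change $xy$. For fixed $xy$, the sum $x+y$ is a
strictly increasing function of the larger product. So the first group consists of the $m$
largest of these $2m$ numbers. As this holds for any two groups, each group consists of
consecutive eigenvalues.
\end{proof}

\section{A criterion for trace functionals}

We now ask for which functions $f$ the weights in \eqref{F-4.1} can also satisfy
\begin{equation}\label{F-5.1}
\Tr f(sA+tB)\le\sum_\sigma p_\sigma\sum_{i=1}^nf(sa_i+tb_{\sigma(i)}).
\end{equation}
A continuous real function $f$ on an interval $\Omega$ is called {\it $4$-convex} if
\begin{equation}\label{F-5.2}
f(c-2r)-4f(c-r)+6f(c)-4f(c+r)+f(c+2r)\ge0
\end{equation}
whenever $c\pm2r\in\Omega$. For smooth $f$ this means $f^{(4)}\ge0$.

Hein\"avaara \cite{He} found this condition in comparing free and classical convolution.
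Kumar and Meka \cite{KM} bounded $\Tr f(A+B)$, for such $f$, by a combination of the
numbers $f(a_i+b_j)$ whose coefficients are the squared overlaps of the eigenvectors. With
Birkhoff's theorem, their result gives \eqref{F-5.1} for some weights. What we add is that
\eqref{F-5.1} and the identity \eqref{F-4.1} can be had together.

\begin{prop}\label{P-5.1}
Let $f$ be continuous on $\Omega$. Suppose that, for all $A,\,B\in\bH_2$ with every
$a_i+b_j$ in $\Omega$, some weights satisfy both \eqref{F-4.1} and the case $s=t=1$ of
\eqref{F-5.1}. Then $f$ is $4$-convex.
\end{prop}

\begin{proof}
Let $r>0$ and $c\pm2r\in\Omega$. Take $(a_1,a_2)=(c+r,c-r)$, $(b_1,b_2)=(r,-r)$, and
eigenvectors with $|e_1^*v_1|^2=1/4$. Since $P_{\mathrm{id}}\ne P_{(12)}$, the weights in
\eqref{F-4.2} are the only possible ones. We have
$$
\det(zI+A+B)=\tfrac14\{(z+c)^2-4r^2\}+\tfrac34(z+c)^2=(z+c)^2-r^2,
$$
so $A+B$ has eigenvalues $c\pm r$. Thus \eqref{F-5.1} says that
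$$
f(c+r)+f(c-r)\le\tfrac14\{f(c+2r)+f(c-2r)\}+\tfrac32f(c),
$$
which is \eqref{F-5.2}.
\end{proof}

This necessary condition, obtained in dimension two, is sufficient in all dimensions.

\begin{theorem}\label{T-5.2}
Let $A,\,B\in\bH_n$. There is one family of weights which satisfies \eqref{F-4.1}, and also
satisfies \eqref{F-5.1} for all real $s,t$ and every $4$-convex function $f$ on an interval
containing all the numbers $sa_i+tb_j$.
\end{theorem}

\begin{proof}
Assume first that both spectra are simple, and take the weights of Proposition \ref{P-3.6}.
We know that they satisfy \eqref{F-4.1}. Fix real $s,t$, with $t\ne0$ since otherwise
\eqref{F-5.1} is an equality. Let $J$ be the smallest interval containing the $sa_i+tb_j$.
It contains the spectrum of $sX+tB$ for every $X\in\cO$.

The Bernstein polynomials of $f$ on $J$ converge uniformly to $f$. At each point of $J$,
their fourth derivatives are non-negative combinations of differences of the form
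\eqref{F-5.2}. So we may suppose that $f$ is a polynomial with $f^{(4)}\ge0$ on $J$. By
\eqref{F-3.5}, it suffices to show that $F(X):=\Tr f(sX+tB)$ is subharmonic.

Fix $(X,e)$. After subtracting scalars from $X$ and $B$, and translating $f$ and $J$
accordingly, we have $\alpha=\beta=0$ in \eqref{F-3.1}. Let $M:=sX+tB$ and
$M_1:=sX_1+tB_1$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $M$, and let $\pi_k$ be the
squared moduli of the coordinates of $e$ in a corresponding orthonormal eigenbasis. Then
$\sum\pi_k=1$ and $\sum\pi_k\mu_k=e^*Me=0$. In particular $0\in J$.

Put $\chi_\tau(\zeta):=P_{X(\tau),B}(\zeta,-s,-t)$, and let $\Gamma$ be a positively
oriented circle enclosing $J$. By \eqref{F-3.2}, uniformly near $\Gamma$,
$$
\chi_\tau=\chi_0\,\bigl(1-\tau\rho+O(\tau^3)\bigr),\qquad
\rho(\zeta):=\frac{2st\,w^*\adj(\zeta I-M_1)w}{\chi_0(\zeta)}.
$$
The Schur complement formula and Cramer's rule give
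$$
\chi_0(\zeta)=\zeta\det(\zeta I-M_1)-t^2w^*\adj(\zeta I-M_1)w,\qquad
\frac{\det(\zeta I-M_1)}{\chi_0(\zeta)}=\sum_k\frac{\pi_k}{\zeta-\mu_k}.
$$
Using $\sum\pi_k=1$ and $\sum\pi_k\mu_k=0$, we find
\begin{equation}\label{F-5.3}
\rho(\zeta)=\frac{2s}{t}\Biggl(\sum_k\frac{\pi_k\zeta}{\zeta-\mu_k}-1\Biggr)
=\frac{2s}{t}\sum_k\frac{\pi_k\mu_k^2}{\zeta(\zeta-\mu_k)}.
\end{equation}
With primes denoting derivatives in $\zeta$,
$$
F(X(\tau))=\frac1{2\pi\ri}\int_\Gamma f\,\frac{\chi_\tau'}{\chi_\tau}\,d\zeta,\qquad
\frac{\chi_\tau'}{\chi_\tau}
=\frac{\chi_0'}{\chi_0}-\tau\rho'-\frac{\tau^2}{2}(\rho^2)'+O(\tau^3).
$$
An integration by parts and \eqref{F-5.3} now yield
$$
\frac{d^2}{d\tau^2}F(X(\tau))\Big|_{\tau=0}
=\frac1{2\pi\ri}\int_\Gamma f'\rho^2\,d\zeta
=\frac{4s^2}{t^2}\sum_{k,l}\pi_k\pi_l\,\mu_k^2\mu_l^2\,f'[0,0,\mu_k,\mu_l].
$$
Here $f'[0,0,\mu_k,\mu_l]$ is a third divided difference of $f'$ at points of $J$. It
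equals $f^{(4)}(\xi)/6$ for some $\xi\in J$, and so it is non-negative. Hence $F$ is
subharmonic.

It remains to treat multiple eigenvalues. If $A$ or $B$ is scalar, any weights will do.
Otherwise we pass to the limit as in the proof of Theorem \ref{T-4.1}, keeping the
perturbed eigenvalues within $[\min a_i,\max a_i]$ and $[\min b_j,\max b_j]$. Then the
perturbed sums stay in $J$, where $f$ is continuous.
\end{proof}

\begin{example}\label{E-5.3}
The fourth derivative of $x^q$ on $(0,\infty)$ has the sign of $q(q-1)(q-2)(q-3)$. Let
$A,\,B$ be positive definite and let $s,t>0$. With the weights of Theorem \ref{T-5.2},
$$
\|sA+tB\|_q^q\ge\sum_\sigma p_\sigma\sum_{i=1}^n(sa_i+tb_{\sigma(i)})^q,
\qquad q\in(0,1]\cup[2,3],
$$
and the reverse inequality holds for all other $q\ne0$. So one random pairing controls all
Schatten norms and anti-norms along the pencil, and gives the determinant exactly.
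\end{example}

\begin{example}\label{E-5.4}
Common weights allow us to compare different functionals. Let $0<q<1$ and $t>0$. Among the
positive definite pairs with given spectra, the ratio
$$
\frac{\|A+B\|_q^q}{\det(A+tB)}
$$
attains its minimum at a commuting pair. Indeed, by Example \ref{E-5.3} and \eqref{F-4.1},
it is at least a ratio of two averages with the same weights, hence at least the smallest
ratio of corresponding terms.
\end{example}

\section{Concave functions and congruences}

Let $f$ be non-negative and concave on an interval containing $0$. Bourin and Hiai
\cite[Corollary 3.13]{BH} proved that $\|f(Z^*AZ)\|_!\ge\|Z^*f(A)Z\|_!$ for all
contractions $Z$ and all symmetric anti-norms $\|\cdot\|_!$. They asked for a
counterexample to the same inequality for symmetric norms. They also suggested that the
opposite inequality might hold for the Schatten anti-norms with $0<q<1$, when the interval
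is $[0,\infty)$ and $Z$ is expansive, that is, $Z^*Z\ge I$. Both questions have short
answers. Here $\lambda_j(\cdot)$ denotes the eigenvalues in non-increasing order.

\begin{prop}\label{P-6.1}
Let $f:[0,\infty)\to[0,\infty)$ be concave, let $A\in\bM_n^+$ and let $Z\in\bM_n$ be
expansive. Then
\begin{equation}\label{F-6.1}
\prod_{j=1}^k\lambda_j(f(Z^*AZ))\le\prod_{j=1}^k\lambda_j(Z^*f(A)Z),\qquad1\le k\le n.
\end{equation}
Consequently $\|f(Z^*AZ)\|_q\le\|Z^*f(A)Z\|_q$ for all $q>0$.
\end{prop}

\begin{proof}
Replacing $f$ by $f+\varepsilon$, we may assume $f>0$. Both $f$ and $g(x):=x/f(x)$ are
non-decreasing. Put $\mu_j=\lambda_j(Z^*AZ)$ and $\nu_j=\lambda_j(Z^*f(A)Z)$. The $\mu_j$
are also the eigenvalues of $A^{1/2}ZZ^*A^{1/2}\ge A$, so $\mu_j\ge\lambda_j(A)$.

The product of the $k$ largest singular values is submultiplicative, see \cite{Bh}. Applied
to $A^{1/2}Z=g(A)^{1/2}\cdot f(A)^{1/2}Z$, this gives
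$$
\prod_{j=1}^k\mu_j\le\prod_{j=1}^kg(\lambda_j(A))\,\nu_j\le\prod_{j=1}^kg(\mu_j)\,\nu_j.
$$
If $\mu_k>0$, dividing by $\prod_{j\le k}g(\mu_j)$ yields \eqref{F-6.1}. For the indices
with $\mu_j=0$ we have $f(\mu_j)\le\nu_j$, because $Z^*f(A)Z\ge f(0)I$. So \eqref{F-6.1}
holds for every $k$. The last assertion follows, since weak log-majorization implies weak
majorization of the $q$th powers \cite{Bh}.
\end{proof}

\begin{example}\label{E-6.2}
Let $f(x)=\min\{x,2-x\}$ on $[0,2]$, let $A=\diag(0,1,2)$, and let $Z$ be the orthogonal
projection onto $(1,1,1)^\perp$. The eigenvalues of $Z^*AZ$ are $0$ and $1\pm1/\sqrt3$,
while $f(A)=\diag(0,1,0)$. In the operator norm,
$$
\|f(Z^*AZ)\|=1-\frac1{\sqrt3}<\frac23=\|Z^*f(A)Z\|.
$$
Thus the inequality for contractions does not extend to symmetric norms.
\end{example}

\end{document}
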